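# Poisson statistics and a spectral signature of non-ergodic delocalized states with long-range hopping

Claude

*Autonomous unpublished manuscript*

**Abstract.** Tang and Khaymovich predicted that a disordered ring with hopping $N^{\gamma/2}/R^a$ has non-ergodic delocalized eigenstates together with Poisson level statistics. We prove this for every $a>0$ and every $0<\gamma<1$, and for a general class of translation-invariant hoppings that need not be summable. The disorder is only required to be sub-Gaussian, with an arbitrarily small Gaussian component. The fractal dimensions are $D_q=\gamma$ for all $q\ge1/2$, and the phase ends exactly at $\gamma=1$. We also show that level fluctuations become sub-Poissonian precisely at the relative energy scale $N^{-\gamma}$. The fractal dimension can therefore be read from the eigenvalues alone.

**Contents.** 1 Introduction · 2 Known methods · 3 Results · 4 Analytical consideration · 5 Conclusion and outlook · A Power-law hopping is single-channel

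## 1 Introduction

Strong disorder can prevent an isolated interacting system from thermalizing. In this many-body localized regime the levels do not repel, while each eigenstate covers a growing number, but a vanishing fraction, of the Hilbert-space configurations [1,2]. Simple random matrices seldom have both features. For instance, the fractal phase of the Rosenzweig–Porter ensemble retains level repulsion [3].

Tang and Khaymovich [4] proposed a model with both. It is the Burin–Maksimov model [5] with a hopping amplitude that grows with the matrix size. Their evidence, for $0<a<2$, consists of a renormalization-group analysis in the coherent potential approximation and of exact diagonalization. They left open how global spectral properties could distinguish this phase from a localized one.

The closest rigorous results treat either local operators or fixed disorder. Level statistics at vanishing or decaying disorder have been studied for one-dimensional Schrödinger operators [6–8], and Fan and Zou proved Poisson statistics for Gaussian band matrices [9]. For power-law hopping, Jiang and Shi proved pure point spectrum at any fixed disorder when $a>3/2$ [10]. That result does not address level statistics or the limit of vanishing disorder. The weak-disorder localization length for general hopping has been computed perturbatively [11].

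There are two obstacles in the model of Ref. [4]. Its hopping has infinite range and is not summable for $a\le1$, so there is no transfer matrix. In addition, the standard single-site averaging bounds [12] lose a power of $N$ when the disorder vanishes. We overcome both and show that two ingredients suffice:

1. The ratio of disorder to hopping scales as $N^{-\gamma/2}$, with $0<\gamma<1$.
2. The clean dispersion crosses the chosen energy at a single pair of momenta $\pm k$.

The model lives on a ring of $N$ sites, with ring distance $|m-n|$:
$$H_{mn}=WV_n\delta_{mn}+N^{\gamma/2}T_{mn},\qquad T_{mn}=|m-n|^{-a}\ \ (m\ne n),\quad T_{nn}=0. \tag{1}$$
The $V_n$ are i.i.d. and sub-Gaussian, with mean $0$ and variance $1$. We assume $V_n=V_n'+\beta V_n''$, where $V_n''$ is an independent standard Gaussian and $\beta>0$ is fixed but arbitrarily small. Energies are measured in units of the hopping, so we study
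$$h=N^{-\gamma/2}H=T+\lambda V,\qquad \lambda=WN^{-\gamma/2}. \tag{2}$$
Its eigenvalues and normalized eigenvectors are $E_\alpha$ and $\psi_\alpha$.

To make ingredient 2 precise, let $T$ be any real symmetric circulant matrix, with eigenvalues $j_N(p)$ at the lattice momenta $p\in(-\pi,\pi]$. We call $T$ *single-channel at $(E,k)$* if the following hold for some $\kappa,a,C>0$.

- **(S1)** On $[k-\kappa,k+\kappa]\subset(0,\pi)$ there is a $C^2$ function $j$ with $j(k)=E$ and $j'\neq0$. On the two arcs $||p|-k|\le\kappa$ one has $|j_N(p)-j(|p|)|\le CN^{-1-a}$.
- **(S2)** Off these arcs, $1/(j_N-E)$ has modulus and total variation at most $C$.

Appendix A verifies this for the hopping (1), for all $a>0$ and $k\in(0,\pi)$, with
$$j(p)=2\sum_{n\ge1}n^{-a}\cos np. \tag{3}$$
The condition also holds for any monotone dispersion that is $C^2$ with nonzero slope near $k$, whatever singularities it has elsewhere.

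## 2 Known methods

This section recalls three tools in the form we need. The results are stated in Sec. 3, which can be read first.

An event holds *with overwhelming probability* (w.o.p.) if it fails with probability $O(N^{-D})$ for every $D$. A quantity is *negligible* if it is $O(N^{-D})$ for every $D$. We write $X\prec Y$, or $X=O_\prec(Y)$, if $|X|\le N^\epsilon Y$ w.o.p. for every $\epsilon>0$. For matrices, $\|\cdot\|_p$ is the Schatten norm, $\|\cdot\|=\|\cdot\|_\infty$ is the operator norm, and $\|\cdot\|_{2\to\infty}$ is the largest Euclidean norm of a row.

### 2.1 Prüfer variables

Replacing $h$ by $-h$ if necessary, assume $j'(k)<0$. Let $T_0$ be the nearest-neighbour hopping whose dispersion $j_0$ is tangent to $j$ at $k$. Define the *reference chain* $J$ by
$$j_0(p)=E+2t_0(\cos p-\cos k),\qquad t_0=\frac{|j'(k)|}{2\sin k},\qquad J=T_0+\lambda V-\lambda^2R_0. \tag{4}$$
The real constant $R_0=O(1)$ is chosen in Sec. 4.1. We write $J_\Lambda$ for the restriction of $J$ to an interval $\Lambda$. The next lemma is the Pastur–Figotin expansion [13].

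**Lemma 1.** *Let $k\ne\pi/2$, let $e$ be close to $E$, and define $k_e$ by $j_0(k_e)=e+\lambda^2R_0$. For a real solution of $J\varphi=e\varphi$ with deterministic initial data, put $Z_n=e^{ik_e}\varphi_n-\varphi_{n-1}$. Then for $m\le N$,*
$$\log\frac{Z_m}{Z_0}=m\Big(ik_e+\frac{\lambda^2}{2j_0'(k_e)^2}\Big)+M_m+O_\prec(\lambda+\lambda^3m). \tag{5}$$
*Here $M$ is a martingale with $\mathbb E|M_m|^2\le C\lambda^2m$, and $\max_{n\le m}|M_n|\le\lambda\sqrt m\log N$ w.o.p.*

*Proof.* With $\vartheta_n=\arg Z_n$, the recursion reads
$$Z_{n+1}=e^{ik_e}Z_n(1-x_ny_n),\qquad x_n=\frac{\lambda V_n}{t_0\sin k_e},\qquad y_n=\frac{1-e^{-2i\vartheta_n}}{2i}.$$
Expand the logarithm. The first-order terms form $M$, and Azuma's inequality bounds it. The cubic remainder is $\prec\lambda^3m$.

The second-order term is $x_n^2(1-2e^{-2i\vartheta_n}+e^{-4i\vartheta_n})/8$. Replacing $x_n^2$ by its mean costs a martingale of size $\prec\lambda^2\sqrt m\le\lambda+\lambda^3m$. Finally, $\vartheta_{n+1}=\vartheta_n+k_e+O_\prec(\lambda)$ and $e^{4ik_e}\ne1$. Hence the sums of $e^{-2i\vartheta_n}$ and $e^{-4i\vartheta_n}$ are $\prec1+\lambda m$. ∎

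Sturm's oscillation theorem now gives
$$\#\{\text{eigenvalues of }J_\Lambda\text{ above }e\}=\frac{|\Lambda|k_e+\operatorname{Im}M_{|\Lambda|}}{\pi}+O(1)+O_\prec(\lambda+\lambda^3|\Lambda|). \tag{6}$$
This also holds on the ring, which differs from an interval by a perturbation of rank two.

### 2.2 Matrix concentration

Let $\xi_x$ be independent centred scalars bounded by $K$, and let $M_x$ be fixed $N\times N$ matrices. The matrix Hoeffding inequality [14] states that
$$\mathbb P\Big(\big\|\textstyle\sum_x\xi_xM_x\big\|\ge yK\varsigma\Big)\le2Ne^{-y^2/8},\qquad \varsigma^2=\max\big(\|\textstyle\sum_x M_xM_x^*\|,\|\sum_x M_x^*M_x\|\big).$$
The use of such bounds for weakly disordered resolvents follows Ref. [15].

**Lemma 2.** *Let $A$ be a deterministic circulant matrix with $\|A\|^2\le1/\eta$ and $\|A\|_{2\to\infty}^2\le C\log N$. Let $\Pi$ be the unit shift. Then w.o.p., for all $d$,*
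$$\|AVA\|\le C\eta^{-1/2}\log^{5/2}N,\qquad \|A(V\Pi^dV-\delta_{d0})A\|\prec\eta^{-1/2}. \tag{7}$$

*Proof.* Truncate $V$ at $\log N$; recentring has a negligible effect. Take $M_x=A|x+d\rangle\langle x|A$, so that $\varsigma^2\le C\eta^{-1}\log N$, and take $y=\log N$. For $d\ne0$, first split the pairs $\{x,x+d\}$ into three families of disjoint pairs. Within each family the coefficients $V_xV_{x+d}$ are independent. ∎

### 2.3 Fractional moments

The next bound is the unitary form of a standard estimate [16–18].

**Lemma 3.** *If $\|\Sigma\|\le1$ and $0<s<1$, then*
$$\int_0^{2\pi}\|X(\Sigma-e^{i\phi})^{-1}Y\|_2^s\,\frac{d\phi}{2\pi}\le C_s\|X\|_2^s\|Y\|_2^s. \tag{8}$$

*Proof.* The function $f(w)=\langle x,(1-w\Sigma)^{-1}x\rangle$ has nonnegative real part in the unit disc, so $\cos(\pi s/2)|f|^s\le\operatorname{Re}f^s$. The mean value property and polarization give (8) when $X$ and $Y$ are vectors. In general, contract with independent standard Gaussian vectors $x,y$ and use the Khintchine–Kahane equivalence $\mathbb E|\langle x,My\rangle|^s\asymp\|M\|_2^s$. ∎

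## 3 Results

Put $\rho=1/(\pi|j'(k)|)$. To probe the spectrum on an energy scale $\omega$, we use the smoothed level count and its normalized variance:
$$\mathcal N_\omega=\sum_\alpha\frac{\omega^2}{(E_\alpha-E)^2+\omega^2},\qquad \mathcal K(\omega)=\frac{\operatorname{Var}\mathcal N_\omega}{\pi\rho N\omega/2}.$$
This is a smoothed level compressibility. It equals $1$ for a Poisson spectrum of density $N\rho$.

**Theorem.** *Let $T$ be single-channel at $(E,k)$, with $k\neq\pi/2$. In particular, $T$ may be the hopping (1) with any $a>0$ and $E=j(k)$. Fix $M,\epsilon>0$ and let $N\to\infty$.*

*For $0<\gamma<1$, put $\delta_0=\min(\gamma/2,\,a,\,1-\gamma)/100$. Then:*

**(a) Poisson statistics.** *The points $N(E_\alpha-E)$ converge in distribution to a Poisson process of intensity $\rho$.*

**(b) Non-ergodic delocalization.** *With probability tending to one, every eigenvector with $|E_\alpha-E|\le M/N$ satisfies*
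$$\max_n|\psi_\alpha(n)|\le N^{-\gamma/2+\epsilon},\qquad \sum_n|\psi_\alpha(n)|\le N^{\gamma/2+\epsilon}.$$
*Consequently $\sum_n|\psi_\alpha(n)|^{2q}=N^{\gamma(1-q)+O(\epsilon)}$, that is, $D_q=\gamma$ for every $q\ge1/2$.*

**(c) Spectral signature.** *Let $\omega=N^{-x}$. If $0\le x<\gamma$, then $\operatorname{Var}\mathcal N_\omega\le N^{1-\gamma+o(1)}$, so $\mathcal K(\omega)\to0$. If $\gamma<x\le\gamma+\delta_0$, then $\liminf\mathcal K(\omega)\ge1$.*

*For $\gamma\ge1$:*

**(d) End of the phase.** *W.o.p., all eigenvectors with $|E_\alpha-E|\le M/N$ satisfy $\max_n|\psi_\alpha(n)|\le N^{-1/2+\epsilon}$, so $D_q=1$. The number $n_I$ of points $N(E_\alpha-E)$ in a fixed interval $I$ obeys*
$$\limsup_N\,\mathbb P\big(\big|n_I-\rho|I|\big|>y\big)\le C/y^2,$$
*with $C$ independent of $I$. The statistics are therefore not Poisson.*

Parts (a) and (b) establish the phase predicted in Ref. [4], and extend it to $a\ge2$ and to all single-channel hoppings. Part (c) addresses the question left open there. For independent levels, $\mathcal K(N^{-x})\to1$ for every $0<x<1$. In the present phase $\mathcal K$ collapses once the window holds more than about $N^{1-\gamma}$ levels, so
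$$D_q=\sup\{x_0:\ \mathcal K(N^{-x})\to0\ \text{for all } 0<x<x_0\},\qquad q\ge1/2.$$

## 4 Analytical consideration

We first compare the Green's function of $h$ with that of $J$ slightly off the real axis. We then carry the comparison to real energies and derive the four statements from it. Until Sec. 4.7 we assume $0<\gamma<1$.

### 4.1 Scales and the reference chain

Fix $0<\delta\le\delta_0$ and put $c_0=\min(\gamma/2,a)$. We use the following scales, rounding integers up:
$$\begin{gathered}\tau=N^{-\gamma-\delta},\qquad z=E+i\tau,\qquad \eta=\lambda^2\log^6N,\qquad \Omega=N^{2\delta-c_0},\\ L=\lambda^{-2}\log^3N,\qquad \ell=\lambda^{-2}\log^{-3}N,\qquad r=N^{\delta/100}.\end{gathered} \tag{9}$$

Divide the ring into *cells* $B_i$ of length between $L$ and $2L$. Divide each cell into *blocks* $b$ of length between $\ell$ and $2\ell$. The corresponding projections are $\chi_i$ and $\chi_b$. Write $\Lambda_i=B_{i-1}\cup B_i\cup B_{i+1}$ and $X_{ij}=\chi_iX\chi_j$, and define
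$$[X]_p=\max\Big(\max_i\sum_j\|X_{ij}\|_p,\ \max_j\sum_i\|X_{ij}\|_p\Big).$$
These norms obey Hölder's inequality, as well as $\|X\|\le[X]_\infty$ and $[X]_1\le2L[X]_\infty$. We call $X$ *banded* if its entries at distance at least $L$ from the diagonal are negligible. In that case $[X]_\infty\le3\|X\|$ up to a negligible error.

Let $T'$ be obtained from $T$ by replacing $j_N$ with $j$ on the two arcs, so that $\|T-T'\|\le CN^{-1-a}$. Define a circulant matrix $R$ by
$$(T'-z)^{-1}=(T_0-z)^{-1}+R.$$
This is a variant of the matrix-inversion trick of Ref. [19]. We invert at the energy of interest and subtract the two poles.

On the arcs, with $y=|p|-k$, the symbol of $R$ is $(j_0-j)/[(j-z)(j_0-z)]$. The numerator is real and $O(y^2)$, with derivative $O(|y|)$. Each factor of the denominator has modulus of order $|y|+\tau$. So the symbol is $O(1)$, its derivative is $O(1/(|y|+\tau))$, and its imaginary part is $O(\tau/(|y|+\tau))$.

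Off the arcs, (S2) shows that the symbol is bounded, has bounded variation, and has imaginary part $O(\tau)$. Its total variation is therefore $O(\log N)$. Summation by parts gives
$$|R(d)|\le\frac{C\log N}{1+|d|},\qquad R(0)=R_0+O(\tau\log N),\qquad R_0:=\operatorname{Re}R(0)=O(1). \tag{10}$$
This fixes the constant in (4). It also shows that $[R]_\infty\prec1$. For $|i-j|\ge2$ it gives $\|R_{ij}\|_1\le\sqrt{2L}\,\|R_{ij}\|_2\prec\lambda^{-1}/|i-j|$.

**Lemma 4.** *Fix $E'$ with $|E'-E|\le\tau$.*

*(i) W.o.p., $(J-E'-i\tau)^{-1}$ and $(J_{\Lambda_i}-E'-i\tau)^{-1}$ are banded, and their columns in $B_i$ agree up to a negligible error.*

*(ii) For $\tau\le\Delta\le\lambda^2$, one has $\mathbb P(\operatorname{dist}(E',\operatorname{spec}J_{\Lambda_i})\le\Delta)\prec\Delta/\lambda^2$.*

*(iii) Let $g_i=(J_{\Lambda_i}-E)^{-1}$ and $b\subset B_i$. W.o.p., $K^J_b=\chi_bg_i\chi_b$ has at most one eigenvalue of modulus above $C_1\ell$, counting multiplicity. Here $C_1$ is a constant.*

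*Proof.* (i) Take an interval of $m=\lfloor L/2\rfloor$ sites and its Dirichlet solution $\varphi$. Put $z'=E'+i\tau$. The end-to-end Green's function of the interval has modulus $1/|t_0\varphi_{m+1}(z')|$.

Each $\varphi_n$ is a polynomial with real zeros, so $|\varphi_n(z')|\ge|\varphi_n(E')|$. The ratio $\varphi_m/(t_0\varphi_{m+1})$ is, up to sign, a diagonal Green's function, so it is at most $1/\tau$ in modulus. Hence (5) gives
$$|\varphi_{m+1}(z')|\ge c\tau|Z_{m+1}(E')|\ge e^{c'\log^3N}\quad\text{w.o.p.}$$
Now cut the chain at both ends of the two such intervals adjacent to a site $x$. The resolvent identity bounds any entry from $x$ to a site at distance at least $L$ by $C\tau^{-2}e^{-c'\log^3N}$. Cutting at the ends of $\Lambda_i$ gives the last claim.

(ii) The Gaussian part of the potential allows us to write $J_{\Lambda_i}=J'+u$. Here $u$ is a Gaussian scalar independent of $J'$, with standard deviation $\sigma=\beta\lambda|\Lambda_i|^{-1/2}$. By (6), the number of eigenvalues of $J'$ within $\sigma\log N+\Delta$ of $E'$ is $\prec1$. The shift $u$ carries each of them into the window with probability at most $\Delta/\sigma\prec\Delta/\lambda^2$.

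(iii) By (5) and the choice of $\ell$, all transfer matrices inside $b$ are bounded by a constant w.o.p. If $K_b^Jv=\mu v$ with $\mu\neq0$, then $\varphi=g_iv$ solves $(J_{\Lambda_i}-\chi_b/\mu-E)\varphi=0$. To the left of $b$, all such solutions are proportional. Normalize them to have the same unit initial data at the left end of $b$.

Suppose $|\mu|>C_1\ell$. Variation of constants shows that on $b$ the solution differs by $O(1/C_1)$ at each site from the solution with $1/\mu=0$. The latter has squared norm at least $c\ell$ on $b$. For large $C_1$, two such eigenvectors therefore cannot be orthogonal. ∎

### 4.2 Comparison at complex energy

Let $A=(T_0-E-i\eta)^{-1/2}$. Its symbol is analytic in a strip of width $c\eta$, so $A$ is banded. Moreover,
$$[A]_\infty\le C\eta^{-1/2},\qquad \|A\|_{2\to\infty}^2\le C\log N,\qquad [A]_2\prec\lambda^{-1}.$$
Let $P_b$ project onto the $r$ leading left singular vectors of $\chi_bA$, and put $Q=1-\sum_bP_b$. Then $\|(\chi_b-P_b)A\|^2\le\|\chi_bA\|_2^2/r$. Since $A$ is banded, this gives $\|QA\|\prec\lambda^{-1}r^{-1/2}$.

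**Proposition 5.** *Let $w$ be a real diagonal matrix, possibly random, with $\|w\|\prec\tau$. Suppose that $g=(J+w-z)^{-1}$ is banded w.o.p. Then $G=(h+w-z)^{-1}$ satisfies*
$$[G-g-R]_1\prec\lambda^{-2}\Omega,\qquad \|G-g\|\prec\lambda^{-2}\Omega,\qquad \|G-g\|_{2\to\infty}\prec\Omega\lambda/\tau. \tag{11}$$
*In addition,*
$$[G]_2\prec1/\tau,\qquad \|G\|_{2\to\infty}\prec\lambda/\tau,\qquad |G(x,x)|\prec N^\delta,\qquad \|QG\|\prec r^{-1/2}/\tau, \tag{12}$$
*and (12) also holds for $g$.*

*Proof.* **Step 1: factorizing $g$.** Put $v=\lambda V+w$ and $z_1=E+i\eta$. Lemma 2 gives $[A(v-\lambda^2R_0)A]_\infty=o(1)$ w.o.p. Hence $g_1=(J+w-z_1)^{-1}$ equals $AB_1A$ with $[B_1]_\infty\le2$. Insert this into
$$g=g_1+(z-z_1)g_1^2+(z-z_1)^2g_1gg_1,$$
and use $[g]_\infty\le C/\tau$. The result is
$$g=ABA,\qquad [B]_\infty\le C\eta/\tau\prec N^\delta. \tag{13}$$
Together with the bounds on $A$, this proves (12) for $g$.

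**Step 2: an exact reduction.** Let $G'=(T'+v-z)^{-1}$. Define
$$S_1=(1+Rv)^{-1},\qquad S_2=(1+vR)^{-1},\qquad U=vS_1.$$
By (10), $S_{1,2}=1+O_\prec(\lambda)$ in $[\cdot]_\infty$, and also as operators on $\ell^1$ and $\ell^\infty$.

For $\psi=G'f$, put $\varphi=(T_0-z)^{-1}(f-v\psi)$. Then $\psi=S_1(\varphi+Rf)$ and $(T_0-z+U)\varphi=S_2f$. Therefore
$$G'=S_1R+S_1(g^{-1}+Y)^{-1}S_2,\qquad Y=U-v+\lambda^2R_0. \tag{14}$$

Expanding $U$ gives $Y=-\lambda^2(VRV-R(0))+O_\prec(\lambda^3)$ in $[\cdot]_\infty$. Write $R=\sum_dR(d)\Pi^d$ and apply Lemma 2 to each term. Each term has a bounded number of non-negligible cell blocks per row and column, and $\sum_d|R(d)|\prec1$. Thus
$$[AYA]_\infty\prec\lambda^2\eta^{-1/2}+\lambda^3/\eta\prec\lambda.$$
It follows that
$$(g^{-1}+Y)^{-1}=A\tilde BA,\qquad \tilde B=B(1+AYAB)^{-1},\qquad [\tilde B-B]_\infty\prec\lambda N^{2\delta}.$$
Substituting in (14) yields
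$$[G'-g-R]_1\prec\lambda^{-1}N^{2\delta},\qquad \|G'-g\|_{2\to\infty}\prec N^{2\delta},\qquad |G'(x,x)|\prec N^\delta.$$

**Step 3: restoring $T$.** We have $G=G'-G'(T-T')G$ and $\|(T-T')G\|\le CN^{-a}$. This gives both $2\to\infty$ bounds and the diagonal bound. Since $G$ is symmetric, it also gives $\|\chi_iG'\|_2,\ \|G\chi_j\|_2\prec1/\tau$.

Each cell block of $G-G'$ thus has trace norm $\prec N^{-1-a}\tau^{-2}$. Summing over at most $N/L$ cells gives $\lambda^{-2}N^{2\delta-a}$. This proves (11), and the remaining bounds in (12) follow from those for $g$. ∎

### 4.3 Passage to the real axis

From now on $G(\cdot)$ is the resolvent of $h$.

**Proposition 6.** *Fix a cell $i$ and a real $E'$ with $|E'-E|\le\tau$. With probability at least $1-N^{-\delta/11}$,*
$$\|(G(E')-g_i)\chi_i\|\le\lambda^{-2}N^{-\delta/2},\qquad \sum_j\|\chi_jG(E')\chi_i\|\le C\lambda^{-2}N^{\delta/10}. \tag{15}$$
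*The same holds with $J$ in place of $h$.*

*Proof.* **Step 1: a unitary representation.** On each cell, the Gaussian part of $\lambda V$ has a constant component of variance $\beta^2\lambda^2/|B_i|\gg\tau^2$. Split off from it an independent Gaussian $\zeta_i$ of variance $\tau^2$. Put
$$\zeta=\sum_i\zeta_i\chi_i,\qquad h^0=h-\zeta,\qquad J^0=J-\zeta.$$
Then $\zeta$ is independent of $h^0$. The potential of $h^0$ is independent from cell to cell. On each cell, its law has density at most $2$ with respect to that of $\lambda V$.

Lemma 4(i) and (ii) rest on events that each involve boundedly many cells, so they hold for $J^0$. Proposition 5 therefore applies to $G^0=(h^0-E'-i\tau)^{-1}$, with $w=E-E'-\zeta$.

The matrices $S=1+2i\tau G^0$ and $\Theta=(\zeta-i\tau)/(\zeta+i\tau)$ are unitary. Since $(\zeta+i\tau)^{-1}+G^0=(S-\Theta)/(2i\tau)$, the Woodbury identity gives
$$G(E')=G^0-2i\tau\,G^0FG^0,\qquad F=(S-\Theta)^{-1}. \tag{16}$$
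On cell $i$, $\Theta$ is a scalar phase $\Theta_i$. These phases are independent. They have bounded densities, because a Gaussian density is dominated by a multiple of the Cauchy density of the same width.

**Step 2: self-avoiding walks.** Iterating the block inversion formula gives the usual expansion [20]:
$$F_{lm}=\sum(-1)^nF_{i_0i_0}S_{i_0i_1}F^{(i_0)}_{i_1i_1}S_{i_1i_2}\cdots F^{(i_0,\dots,i_{n-1})}_{i_ni_n}.$$
The sum runs over self-avoiding walks of cells from $i_0=l$ to $i_n=m$. Superscripts list the deleted cells. All these inverses exist almost surely.

Each diagonal factor has the form $(\Sigma-\Theta_i)^{-1}$. The Schur complement $\Sigma$ depends neither on $\Theta_i$ nor on the phases of the deleted cells. It is also a contraction. Indeed, for each $x$ there is a vector $x'$ on the other remaining cells such that the restricted $S$, itself a contraction, maps $(x,x')$ to $(\Sigma x,\Theta x')$.

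Write each $S_{ij}$ as a product of two matrices of Hilbert–Schmidt norm $\|S_{ij}\|_1^{1/2}$. Integrate over $\zeta_{i_0},\zeta_{i_1},\dots$ in this order, using Lemma 3 with $s=1-\delta$. For $X,Y$ independent of $\zeta$, this gives
$$\mathbb E_\zeta\|XF_{lm}Y\|_2^s\le\|X\|_2^s\|Y\|_2^s\,\mathcal W_{lm},\qquad \mathcal W_{lm}=\sum_{\text{walks}}C^{n+1}\prod_{\nu=1}^n\|S_{i_{\nu-1}i_\nu}\|_1^s. \tag{17}$$

**Step 3: summing the walks.** For long jumps, (10) and (11) give $\sum_{j:|j-i|\ge2}\|S_{ij}\|_1\prec N^{\delta-c_0}$. Taking $s$-th powers costs at most a factor $N^{1-s}$, so w.o.p.
$$\sum_{j:|j-i|\ge2}\|S_{ij}\|_1^s\le N^{-0.9c_0}. \tag{18}$$

For steps to a neighbouring cell, note that an off-diagonal cell block of a resolvent of $J^0$ has rank at most two. Also $\tau\|R_{ij}\|_1\prec N^{-\delta}$. Hence $\|S_{i,i\pm1}\|_1\le5$ w.o.p.

Call cell $i$ *good* if $\operatorname{dist}(E',\operatorname{spec}J^0_{\Lambda_i})>\lambda^2N^{-\delta/2}$. For a good cell, Lemma 4(i) improves the bound to $\|S_{i,i\pm1}\|_1\prec N^{-\delta/2}$. By Lemma 4(ii), a cell is bad with probability $\prec N^{-\delta/2}$. These events are independent for cells at least three apart. So, with probability at least $1-1/N$, there are no $m_0=\lceil18/\delta\rceil$ consecutive bad cells.

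A self-avoiding walk consists of monotone runs of neighbour steps, separated by long jumps. A run of $n$ steps has weight at most $C^nN^{-(\delta/3)\lfloor n/m_0\rfloor}$. The sum over $n$ is bounded by a constant, and its tail beyond some constant $M_0$ is at most $1/N$. Summing a geometric series over the number of long jumps, we obtain
$$\sum_m\mathcal W_{lm}\le C,\qquad \sum_{m:|m-l|>M_0}\mathcal W_{lm}\le CN^{-0.9c_0}.$$

Insert this into (16), using $[G^0]_2\prec1/\tau$ and (18) for the outer factors. If $|j-i|>M_1:=M_0+2$, at least one of the three factors spans a long distance. So, outside a set of $h^0$ of probability $2/N$,
$$\mathbb E_\zeta\sum_{j:|j-i|>M_1}\|G(E')_{ij}\|_2^s\prec\tau^{-s}N^{-0.9c_0}.$$
By Markov's inequality, with probability at least $1-N^{-c_0/3}$,
$$\sum_{j:|j-i|>M_1}\|G(E')_{ij}\|\le\tau^{-1}N^{-c_0/2}\le\lambda^{-2}N^{-\delta}. \tag{19}$$

**Step 4: the nearby cells.** Let $\tilde\chi$ project onto the cells within distance $M_1$ of $i$, and put $\Delta=\lambda^2N^{-\delta/10}$. Except with probability $\prec N^{-\delta/10}$, none of the corresponding $J_{\Lambda_j}$ has an eigenvalue within $\Delta$ of $E$. Lemma 4(i) and (11) then give $\|G(z)\tilde\chi\|\le C/\Delta$.

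The resolvent identity and the symmetry of $G(E')$ yield
$$\|(G(E')-G(z))\chi_i\|\le\frac{C\tau}{\Delta}\|G(E')\chi_i\|+2\|(1-\tilde\chi)G(E')\chi_i\|.$$
Since $\tau\ll\Delta$, (19) gives $\|G(E')\chi_i\|\le C/\Delta$. The left-hand side is therefore at most $C\tau/\Delta^2$. By (11) and Lemma 4(i), $\|(G(z)-g_i)\chi_i\|\le C\tau/\Delta^2$ as well. As $\tau/\Delta^2\asymp\lambda^{-2}N^{-4\delta/5}$, this proves (15).

For $J$ the proof is the same, with $G=g$ and without the term $R$. ∎

### 4.4 Poisson statistics

We prove (a) by combining spectral averaging [20] with Chen's characterization of the Poisson law [21].

**Step 1: averaging over one block.** For a block $b\subset B_i$, write $h=h_b+u\chi_b$. Here $u$ is the Gaussian constant component of the potential on $b$, and it is independent of $h_b$. Denote its standard deviation by $\sigma=\beta\lambda|b|^{-1/2}$ and its density by $\mathsf p$.

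Let $(\mu,v_\mu)$ run over the normalized eigenpairs of $K(E')=\chi_bG(E')\chi_b$ with $\mu\ne0$. The matrix $h_b+u_*\chi_b$ has the eigenvalue $E'$ exactly when $u_*=u-1/\mu$ for one of these $\mu$. Its eigenvector is then $\psi_\mu=G(E')v_\mu/\|G(E')v_\mu\|$, whose restriction to $b$ is proportional to $v_\mu$.

The spectrum is almost surely simple, and $dE_\alpha/du=\|\chi_b\psi_\alpha\|^2$. Changing variables from $u$ to $E_\alpha$ gives, for bounded $\Phi$,
$$\mathbb E\sum_\alpha\|P_b\psi_\alpha\|^2\,\Phi(h,E_\alpha,\psi_\alpha)=\int dE'\;\mathbb E\sum_\mu\mathsf p(u-1/\mu)\|P_bv_\mu\|^2\,\Phi(h-\chi_b/\mu,E',\psi_\mu). \tag{20}$$

The weights $P_b$ have two useful properties. First, the $v_\mu$ are orthonormal, so deterministically
$$D_b(E'):=\sum_\mu\mathsf p(u-1/\mu)\|P_bv_\mu\|^2\le r/\sigma\prec r\lambda^{-2}. \tag{21}$$
Second, $\psi_\alpha=(E_\alpha-z)G(z)\psi_\alpha$. So (12) gives, for all $|E_\alpha-E|\le\tau$,
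$$\sum_b\|P_b\psi_\alpha\|^2=1-\|Q\psi_\alpha\|^2=1-O_\prec(1/r). \tag{22}$$

**Step 2: only one term matters.** Call $(b,E')$ *regular* if (15) and Lemma 4(iii) hold and $|u|\le\sigma\log N$. This fails with probability $O(N^{-\delta/11})$.

Suppose $(b,E')$ is regular. Call $\mu$ *active* if $|\mu|>1/(2\sigma\log N)$; this threshold is at least $c\,\ell\sqrt{\log N}$. The inactive terms in (21) are negligible. Moreover, $\|K(E')-K_b^J\|\le\lambda^{-2}N^{-\delta/2}\ll\ell$. So at most one eigenvalue is active, and if there is one, all others have modulus at most $2C_1\ell$.

Define $D_b^J$ by (21) with $K_b^J$ in place of $K(E')$. If neither matrix has an active eigenvalue, both sums are negligible. Otherwise both have an isolated top eigenvalue. Their reciprocals differ by $\prec\lambda^2N^{-\delta/2}$, and the eigenvectors differ by $\prec N^{-\delta/2}$. Since $|\mathsf p'|\le\sigma^{-2}$, we get $|D_b(E')-D_b^J|\prec\lambda^{-2}N^{-\delta/2}$.

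Using (21) on the non-regular event, we conclude that
$$\mathbb E\,\frac1N\sum_b|D_b(E')-D_b^J|\prec N^{-\delta/2}+rN^{-\delta/11}\to0.$$

**Step 3: the intensity.** The variable $D_b^J$ does not depend on $E'$, and it involves only the disorder in $\Lambda_i$. Hence $N^{-1}\sum_bD_b^J$ has variance $\prec r^2L/N\to0$. Denote its mean by $\rho_N$.

Steps 1 and 2 apply equally to $J$, with the same $D_b^J$. By (20) and (22), the mean number of eigenvalues of $J$ in $[E-\tau,E+\tau]$ is therefore $2\tau N(\rho_N+o(1))(1+o(1))$. By (6) it is $2\tau N(\rho+o(1))$, because $1+\lambda^3N$ is smaller than $\tau N$ by a power of $N$. Thus $\rho_N\to\rho$, and
$$\sup_{|E'-E|\le\tau}\mathbb E\Big|\frac1N\sum_bD_b(E')-\rho\Big|\to0. \tag{23}$$

**Step 4: the active shift adds exactly one level.** Fix disjoint bounded intervals $I_1,\dots,I_m$. Let $\mathbf n(h)$ be the vector of the numbers of points $N(E_\alpha-E)$ in them. Let $y$ run over the finitely many energies corresponding to their endpoints.

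Take $E'$ in the interior of $E+I_1/N$. Assume that $b$ is regular at $E'$ and at every $y$, and that $\mu$ is active. We have
$$K(y)=K(E')+(y-E')\chi_bG(y)G(E')\chi_b.$$
By (15), the last term has norm $O(N^{-1}\lambda^{-4}N^{\delta/5})\ll\ell$. Perturbation theory for the isolated eigenvalue gives
$$\frac{\mu(y)-\mu}{y-E'}=\langle G(y)v_\mu,G(E')v_\mu\rangle+O\big(N^{-1}\lambda^{-8}N^{2\delta/5}/\ell\big).$$
Since $\|G(E')v_\mu\|\ge|\mu|$, (15) shows that the inner product is at least $\mu^2-C\lambda^{-4}N^{-2\delta/5}$. Both error terms are $o(\ell^2)$. So $\mu(y)-\mu$ has the sign of $y-E'$.

As $c$ runs from $0$ to $1/\mu$, the eigenvalues of $h-c\chi_b$ move monotonically. They cross $y$ exactly when $1/c$ is an eigenvalue of $K(y)$. The number of levels below $y$ therefore changes as follows:

- For $\mu>0$, it increases by the number of eigenvalues of $K(y)$ above $\mu$, which is $\mathbf 1(y>E')$.
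- For $\mu<0$, it decreases by the number of eigenvalues of $K(y)$ below $\mu$, which is $\mathbf 1(y<E')$.

In both cases, with $\mathbf e_1$ the first unit vector,
$$\mathbf n(h-\chi_b/\mu)=\mathbf n(h)+\mathbf e_1.$$

**Step 5: the limit.** For bounded $f$, take $\Phi=\mathbf 1(N(E_\alpha-E)\in I_1)\,f(\mathbf n(h)-\mathbf e_1)$ in (20), and sum over $b$. By (21), the non-regular events contribute $\prec rN^{-\delta/11}\to0$. The choice $f=1$ shows that $\mathbb En_1$ is bounded. Equations (22), (23) and Step 4 then give
$$\mathbb E\,n_1f(\mathbf n-\mathbf e_1)=\rho|I_1|\,\mathbb Ef(\mathbf n)+o(1).$$
The same identity holds for each interval. Hence $\mathbf n$ is tight, and every limit law $P$ satisfies $(x_l+1)P(\mathbf x+\mathbf e_l)=\rho|I_l|P(\mathbf x)$. The only solution is the product of Poisson laws with means $\rho|I_l|$. This proves (a).

### 4.5 Fractal dimensions

The identity $\psi_\alpha=(E_\alpha-z)G(z)\psi_\alpha$ and (12) give $\|\psi_\alpha\|_{\ell^\infty}\prec\lambda$ throughout the window.

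For the $\ell^1$ norm, consider a regular block with active $\mu$. By (15),
$$\|\psi_\mu\|_{\ell^1}\le\frac{\sqrt{2L}}{|\mu|}\sum_j\|\chi_jG(E')\chi_i\|\le\lambda^{-1}N^\delta.$$
In (20), let $\Phi$ indicate that the energy lies in the window and that this bound fails. By (21) and (22), the expected number of such eigenvectors is $\prec rN^{-\delta/11}\to0$. Since $\delta$ is arbitrarily small, both bounds in (b) follow.

For a normalized vector and $q\ge1/2$,
$$\sum_n|\psi(n)|^{2q}\le\|\psi\|_{\ell^\infty}^{2q-1}\|\psi\|_{\ell^1}.$$
The same sum is at least $\|\psi\|_{\ell^\infty}^{2q-2}$ for $q\le1$. By Jensen's inequality it is at least $\|\psi\|_{\ell^1}^{2-2q}$ for $q\ge1$. This completes the proof of (b).

### 4.6 Global spectral fluctuations

We have $\mathcal N_\omega=\omega\operatorname{Im}\operatorname{tr}G$, with $G=G(E+i\omega)$. Resampling $V_n$ changes the potential at site $n$ by some $d\prec\lambda$. It changes $\mathcal N_\omega$ by
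$$-\omega\operatorname{Im}\frac{d\,G^2(n,n)}{1+d\,G(n,n)}. \tag{24}$$
The Efron–Stein inequality [22] bounds the variance by half the sum over $n$ of the mean squares of these changes. There are two cases.

**1. Wide windows, $x<\gamma$.** Apply Lemma 2 to $(T-E-i\omega)^{-1/2}$, with $\omega$ in place of $\eta$. Its hypotheses follow from (S1) and (S2). Since $\omega/\lambda^2$ is a positive power of $N$, the Neumann series converges and gives $|G(n,n)|\prec1$.

Also $|G^2(n,n)|\le\operatorname{Im}G(n,n)/\omega$. So (24) is $\prec\lambda$, and $\operatorname{Var}\mathcal N_\omega\prec N\lambda^2$, as claimed.

**2. Narrow windows, $x=\gamma+\delta$.** Now $\omega=\tau$. Let $\mathcal N^J$ be the same statistic for $J$. By (11) and (12),
$$|G^2(n,n)-g^2(n,n)|\prec\Omega\lambda^2/\tau^2,$$
and the denominators in (24) are $1+O_\prec(\lambda N^\delta)$. Resampling one site thus changes $\mathcal N_\tau-\mathcal N^J$ by $\prec\lambda N^\delta\Omega$. Hence
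$$\operatorname{Var}(\mathcal N_\tau-\mathcal N^J)\prec N\lambda^2N^{6\delta-2c_0}=o(N\tau).$$

It remains to bound $\operatorname{Var}\mathcal N^J$ from below. The matrix $\Gamma=\tau\operatorname{Im}(J-z)^{-1}$ is nonnegative and w.o.p. banded. We have $\mathcal N^J=\sum_i\nu_i$ with $\nu_i=\operatorname{tr}\Gamma_{ii}$. By Lemma 4(i), $\nu_i$ depends only on the disorder in $\Lambda_i$, up to a negligible error. Positivity gives $\nu_i\nu_j\ge\|\Gamma_{ij}\|_2^2$. Therefore
$$\operatorname{Var}\mathcal N^J\ge\mathbb E\operatorname{tr}\Gamma^2-\sum_{|i-j|\le2}\mathbb E\nu_i\,\mathbb E\nu_j-o(1).$$

Integrating (6) by parts against the Lorentzian and its square gives $\mathbb E\operatorname{tr}\Gamma=O(N\tau)$ and $\mathbb E\operatorname{tr}\Gamma^2=(1+o(1))\pi\rho N\tau/2$. Energies outside a fixed neighbourhood of $E$ contribute only $O(N\tau^2)$.

By translation invariance, $\mathbb E\nu_i=O(\tau L)$. The subtracted sum is thus $O(N\tau\cdot\tau L)=o(N\tau)$. This proves (c).

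### 4.7 The regime $\gamma\ge1$

Repeat the proof of Proposition 5 with $w=0$, $\tau=1/N$ and $\eta=N^{-1}\log^6N$. Treat the whole ring as one cell, so that no band structure is needed. Since $\lambda^2\le W^2/N$, we find $\|B\|\prec1$ and $\|AYA\|\prec N^{-1/2}$. Hence
$$\|G(z)\|_{2\to\infty}\prec N^{1/2},\qquad \|G(z)-(J-z)^{-1}\|\prec N^{1/2}+N^{1-a}.$$
The first bound gives $\|\psi_\alpha\|_{\ell^\infty}\prec N^{-1/2}$.

The second says that the resolvents of $N(h-E)$ and $N(J-E)$ at the point $i$ differ by $o(1)$ in norm. The same is then true of any continuous, compactly supported function of these matrices. By Weyl's inequality, $n_I$ lies w.o.p. between the counts for $J$ in $I$ shrunk and enlarged by one unit at each end.

By (6), those counts equal $\rho|I|+O(1)$ plus martingale terms of variance at most $C\lambda^2N\le CW^2$. Chebyshev's inequality proves (d). ∎

## 5 Conclusion and outlook

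We have proved that the generalized Burin–Maksimov model has a phase with Poisson level statistics and eigenstates of fractal dimension $\gamma$. The phase exists for every hopping exponent $a>0$ and ends at $\gamma=1$. The power law itself is inessential: it is enough that the energy is crossed by a single pair of momenta. After the two poles are subtracted, the rest of the hopping acts only at second order in the disorder, and its leading effect is the energy shift $\lambda^2R_0$.

The spectrum also records the size of the eigenstates. Level fluctuations are at least Poissonian just below the scale $N^{-\gamma}$ and are suppressed above it. This separates the phase from a spectrum of independent levels.

Several questions are not settled here. The theorem excludes the spectral edges and the point $k=\pi/2$, where the reference chain has the Kappus–Wegner anomaly [23]. It needs a Gaussian component in the disorder, so a pure box distribution is not covered. The moments with $q<1/2$ are sensitive to the power-law tails discussed in Ref. [4], and we have not treated them. Finally, we expect $\mathcal K(N^{-x})\to1$ on the whole range $\gamma<x<1$, but have proved only the lower bound in (c).

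## A Power-law hopping is single-channel

The Laplace representation of $n^{-a}$ turns (3) into
$$j(p)=\frac1{\Gamma(a)}\int_0^\infty y^{a-1}\Big(\frac{\sinh y}{\cosh y-\cos p}-1\Big)dy.$$
So $j$ is smooth and $j'<0$ on $(0,\pi)$.

To compare $j$ with $j_N$, put $f(n)=n^{-a}$ for $n\ge1$ and $f(0)=2f(1)-f(2)$. The second differences $c_m=f(m-1)-2f(m)+f(m+1)$ are nonnegative, and $c_m\asymp m^{-a-2}$ for $m\ge2$. Moreover, $f(n)=\sum_{m\ge1}c_m(m-n)_+$.

The Fourier transform of $(m-|n|)_+$ is $F_m(p)=\sin^2(mp/2)/\sin^2(p/2)$. Let $m_*=\lfloor N/2\rfloor$ and $c_*=\sum_{m>m_*}c_m=O(N^{-1-a})$. At lattice momenta $p\ne0$,
$$j(p)+f(0)=\sum_{m\ge1}c_mF_m(p),\qquad j_N(p)+f(0)=\sum_{m\le m_*}c_mF_m(p)+c_*F_{m_*}(p).$$
Hence
$$|j_N(p)-j(|p|)|\le CN^{-1-a}p^{-2}, \tag{25}$$
which proves (S1).

It remains to check (S2). For $a>1$, (25) shows that $j_N\to j$ uniformly. For $a\le1$, keep only the terms with $m\le\pi/|p|$, for which $F_m\ge4m^2/\pi^2$. At small $p$, both $j$ and $j_N$ are then at least $c|p|^{a-1}$ if $a<1$, and at least $c\log(1/|p|)$ if $a=1$. At the other momenta (25) applies. Also, $j_N(0)$ is the maximum of $j_N$. In all cases $|j_N-E|$ is bounded below off the arcs.

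The function $1/(j-E)$ is bounded and piecewise monotone off the arcs. Replacing $j$ by $j_N$ changes its total variation by at most
$$C+2\sum_{p\ne0}\frac{|j_N-j|}{|j_N-E|\,|j-E|},$$
where the sum runs over the momenta off the arcs. For $a\ge1$ this sum is $O(N^{1-a})$. For $a<1$ it is at most
$$CN^{-1-a}\sum_{p\ne0}|p|^{-2a}=O\big((N^{a-1}+N^{-a})\log N\big).$$
Both are bounded, which proves (S2).
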